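\documentclass[11pt,reqno]{amsart}
\usepackage{amsthm,amssymb,amsmath}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{lemma}{\sc Lemma}[section]
\theoremstyle{definition}
\newtheorem{example}{\sc Example}[section]
\numberwithin{equation}{section}

\newcommand{\loc}{{\rm loc}}
\newcommand{\Real}{{\rm Re}\,}
\newcommand{\R}{\mathbb R}
\DeclareMathOperator*{\avg}{avg}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Kolmogorov operator with arbitrary Nash norm]{Gaussian bounds for the Kolmogorov operator with a drift of arbitrary Nash norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove two-sided Gaussian bounds for a divergence-form parabolic equation with a drift whose Nash norm is finite, however large. No regularity of the matrix enters the constants, and the coefficients may depend on time. The exponent $2$ in the Nash norm is optimal: for every smaller exponent, the Kato norm included, the result fails already for the Laplacian. For time-independent coefficients we also construct the holomorphic semigroup in $L^1$, and show that the sharp constant in the Gaussian factor survives for large drifts exactly when $d=3$.
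\end{abstract}

\maketitle

\section{Introduction}

Let $a$ be a measurable matrix on $\R^d$, $d\ge3$, such that
\begin{equation}\label{H}\tag{$H_{\sigma,\xi}$}
a=a^*,\qquad \sigma I\le a\le \xi I,\qquad 0<\sigma<\xi<\infty .
\end{equation}
The work of J.\,Nash \cite{N} and D.\,G.\,Aronson \cite{A} shows that the heat kernel of $A=-\nabla\cdot a\cdot\nabla$ lies between two Gaussians. We ask how large a vector field $b$ can be if the same is to be true for
\begin{equation}\label{eq}
(\partial_t+\Lambda)v=0,\qquad \Lambda=A+b\cdot\nabla ,
\end{equation}
when nothing is assumed about ${\rm div}\,b$.

\medskip

\textbf{1.~}D.\,Kinzebulatov and Yu.\,A.\,Sem\"enov \cite{KS} obtained two-sided Gaussian bounds and an $L^1$ theory for \eqref{eq} with time-independent coefficients, provided that the elliptic Nash norm
\[
n_e(b,h)=\sup_{x}\int_0^h\sqrt{e^{t\Delta}|b|^2(x)}\,\frac{dt}{\sqrt t}
\]
is \emph{sufficiently small} for some $h>0$. This norm goes back to \cite{S}. For H\"older continuous $a$ it suffices that the Kato norm, in which $\sqrt{e^{t\Delta}|b|^2}$ is replaced by $e^{t\Delta}|b|$, be small \cite{Z}. For measurable time-dependent $a$, the results of \cite{S,LS} need a condition stronger than the Nash condition; see \cite[Sect.\,9]{KS}.

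All these results treat $b\cdot\nabla$ as a small perturbation. Large critical drifts have been handled under conditions on ${\rm div}\,b$; see \cite{KS2} and the recent account in \cite{MP}. Without such conditions, the closest results known to us are elliptic. G.\,Sakellaris \cite{Sa} bounded Green's function for $|b|\in L^{d,1}$, and M.\,Mourgoglou \cite{Mou} did so for $|b|^2$ in a Kato class with a Dini modulus; see also \cite{AS}. In both classes the norm of $b$ on small balls tends to zero. The Nash norm need not do so (Example \ref{ex}).

\medskip

\textbf{2.~}To cover time-dependent fields and other exponents, put $C_r(t,x)=]t-r^2,t+r^2[\times B(x,r)$ and
\[
\beta_q(z,r):=r\Big(\avg_{C_r(z)}|b|^q\Big)^{\frac1q},\qquad
n_q(b,h):=\sup_{z\in\R^{1+d}}\int_0^{\sqrt h}\beta_q(z,r)\,\frac{dr}{r}.
\]
For $b=b(x)$, the norm $n_2$ is equivalent to $n_e$ and $n_1$ is equivalent to the Kato norm (Section \ref{aux}). Our main conclusion is the following dichotomy.

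\smallskip
\begin{center}
\emph{Gaussian bounds hold with constants depending only on\\ $d$, $\sigma$, $\xi$, $n_q(b,h)$ if and only if $q\ge2$.}
\end{center}
\smallskip

The positive part is Theorem \ref{T1}. It removes the smallness assumption of \cite{KS} and allows $a=a(t,x)$, $b=b(t,x)$. The negative part is Theorem \ref{T4}, and holds already for $a=I$. In particular, smallness cannot be removed from the Kato class theory.

Theorem \ref{T2} decides when the sharp Gaussian factor of \cite{KS} persists, and Theorem \ref{T3} gives the $L^1$ theory for the whole Nash class. Theorem \ref{T5} shows that for \emph{small} norms the exponent can be taken below $2$, but only by an amount that tends to zero as $\xi/\sigma\to\infty$.

\medskip

\textbf{3.~}For a large drift we cannot sum the Duhamel series. Instead we use that, for a positive solution $v$, the function $\log v$ is a supersolution of the \emph{drift-free} equation up to an error of order $|b|^2$, and this error has a bounded potential. The logarithm is the device of Nash and Moser \cite{N,Mo}. The probabilistic counterpart of this step is that a BMO martingale of any norm defines a good change of measure \cite{Ka}. We obtain a growth lemma, which bounds the heat kernel by its own mass. The Nash norm then controls the growth of the mass from one scale to the next.

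The counterexample is built by an iteration of convex integration type. It moves the positive part of the Laplacian of a given function into thinner and thinner tubes, where the gradient is large.

\section{Preliminaries}

\textbf{1.~}We write $\langle f\rangle=\int_{\R^d}f\,dx$, $\avg_E f=|E|^{-1}\int_Ef$, $b_a^2=b\cdot a^{-1}\cdot b$, and $k_\mu(t,x)=(4\pi\mu t)^{-d/2}e^{-|x|^2/4\mu t}$. For $z=(t,x)$,
\[
Q_r(z)=]t-r^2,t]\times B(x,r),\qquad Q_r^-(z)=]t-\tfrac34r^2,t-\tfrac12r^2[\times B(x,\tfrac r2).
\]
Coefficients are called \emph{smooth} if they are bounded together with all their derivatives. For smooth coefficients on $\R^{1+d}$, $u(t,x;s,y)$ and $p(t,x;s,y)$ denote the heat kernels of $\partial_t+\Lambda$ and $\partial_t+A$.

As in \cite{KS}, a constant is \emph{generic} if it depends only on $d,\sigma,\xi$, and \emph{generic*} if it also depends on an upper bound for $n_2(b,h)$. Parabolic scaling reduces every finite $h$ to $h=1$, and we take $h=1$ in all proofs.

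\medskip

\textbf{2.~}We use the following known facts. The constants in (F1)--(F3) and (F5) are generic.

(F1) \cite{A} $p(t,x;s,y)\le Ck_\mu(t-s,x-y)$, and $p\ge c(t-s)^{-d/2}$ if $|x-y|^2\le t-s$.

(F2) \cite{Mo,T} If $W\ge0$ and $(\partial_t+A)W\ge0$ in $Q_r(z)$, then $\avg_{Q_r^-(z)}W\le C_0W(z)$.

(F3) \cite{Me,GS} There is $q_0\in]1,2[$ such that, for $q_0\le q\le2$ and $q'=\frac q{q-1}$, solutions of $(\partial_t+A)v=0$ in $Q_{2\rho}(z)$ satisfy
\begin{equation}\label{G}\tag{$G_q$}
\rho\Big(\avg_{Q_\rho(z)}|\nabla v|^{q'}\Big)^{1/q'}\le C\sup_{Q_{2\rho}(z)}|v| .
\end{equation}

(F4) \cite{FS} A bound $u\ge c(t-s)^{-d/2}$ for $|x-y|^2\le t-s\le h$ implies a Gaussian lower bound for $t-s\le h$. Two-sided Gaussian bounds for $t-s\le h$ imply that solutions in $Q_r(z)$, $r^2\le h$, satisfy
\begin{equation}\label{HH}
\osc_{Q_\rho(z)}v\le C\Big(\frac\rho r\Big)^{\alpha}\osc_{Q_r(z)}v\quad(\rho\le r),\qquad
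\sup_{Q_r^-(z)}v\le Cv(z)\quad\text{if }v\ge0 .
\end{equation}
Here $C$ and $\alpha>0$ depend only on $d$ and the constants in the bounds. These arguments use only the reproduction property and the maximum principle, so they apply to \eqref{eq}.

(F5) \cite{O}, \cite[Sect.\,3]{KS} For measurable $a=a(x)$, the realization $A_1$ of $A$ in $L^1$ satisfies $\|(\zeta+A_1)^{-1}\|_{1\to1}\le C|\zeta|^{-1}$ for $\Real\zeta>0$.

\section{Main results}

\textbf{1.~}We begin with the a priori bounds.

\begin{theorem}\label{T1}
Let $a=a(t,x)\in(H_{\sigma,\xi})$ and $b=b(t,x)$ be smooth, $0<h\le\infty$, and $n_2(b,h)<\infty$. There are generic* constants $c,C,\sigma_1,\xi_1>0$ such that
\begin{equation}\label{GB}\tag{GB}
c\,k_{\sigma_1}(t-s,x-y)\le u(t,x;s,y)\le C\,k_{\xi_1}(t-s,x-y)
\end{equation}
for $0<t-s\le h$ and $x,y\in\R^d$. Solutions of \eqref{eq} satisfy \eqref{HH} with generic* constants.
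\end{theorem}

For finite $h$, the reproduction property extends \eqref{GB} to all times, with factors $e^{\mp\omega(t-s)/h}$ and generic* $\omega$.

\begin{example}\label{ex}
Let $|b|=M\sum_{j\ge2}4^j\mathbf 1_{B(2^{-j}e_1,4^{-j})}$. The $j$-th term contributes at most $CM\min\{1,(4^j|x-2^{-j}e_1|)^{1-d/2}\}$ to the integral defining $n_2$ at $x$. At the centre of its ball it contributes $M$, once $4^{-j}\le\sqrt h$. Hence $n_2(b,h)$ is comparable to $M$ for \emph{every} $h>0$. For large $M$ the results of \cite{KS} do not apply, and $|b|\notin L^d_\loc$.
\end{example}

For small Nash norm, \cite{KS} gives the upper bound with $\xi_1$ as close to $\xi$ as one wishes. For large norm this depends on the dimension.

\begin{theorem}\label{T2}
Let the coefficients in Theorem \ref{T1} be independent of time.

{\rm(\textit{i})} If $d=3$, the upper bound in \eqref{GB} holds for every $\xi_1>\xi$, with $C$ depending also on $\xi_1$.

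{\rm(\textit{ii})} Let $d\ge4$ and $a=I$. If the upper bound holds with the same $C,\xi_1$ for all $b$ with $n_2(b,1)\le N$, then $\xi_1\ge c_dN^2$, where $c_d>0$.
\end{theorem}

\textbf{2.~}Next we pass to measurable coefficients.

\begin{theorem}\label{T3}
Let $a=a(x)\in(H_{\sigma,\xi})$ and $b=b(x)$ be measurable, and let $n_e(b,h)<\infty$ for some $h\in]0,\infty[$. Then:

{\rm(\textit{i})} $D(A_1)\subset W^{1,1}$, the operator $b\cdot\nabla$ is $A_1$-bounded, and $\Lambda_1:=A_1+b\cdot\nabla$ with domain $D(A_1)$ generates a quasi bounded holomorphic semigroup $e^{-t\Lambda_1}$ in $L^1$.

{\rm(\textit{ii})} Let $a_n(x)\in(H_{\sigma,\xi})$ and $b_n(x)$ be smooth, $a_n\to a$ a.e., $b_n\to b$ in $L^2_\loc$, and $\sup_nn_2(b_n,h)<\infty$. Then the corresponding semigroups converge to $e^{-t\Lambda_1}$ strongly in $L^1$, locally uniformly in $t\ge0$.

{\rm(\textit{iii})} $e^{-t\Lambda_1}$ has an integral kernel which conserves probability and satisfies \eqref{GB} a.e., with any $\xi_1>\xi$ if $d=3$. The functions $e^{-t\Lambda_1}f$, $f\in L^1$, satisfy \eqref{HH}.

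{\rm(\textit{iv})} For $0<t\le h$, $1\le r\le2$ and $f\in L^1\cap L^r$,
\[
t|\partial_te^{-t\Lambda_1}f|\le Ce^{4\xi_1t\Delta}|f|,\qquad \|\nabla e^{-t\Lambda_1}f\|_r\le Ct^{-\frac12}\|f\|_r .
\]
\end{theorem}

The gradient bound was proved in \cite{KS} for $r=1$ and small form-bounded $b$. Its extension to some $r>1$ was raised there as a question.

\medskip

\textbf{3.~}Finally, we consider exponents below $2$.

\begin{theorem}\label{T4}
Let $1\le q<2$. There is $N=N(d,q)$ with the following property. For every $\varepsilon\in]0,\frac18[$ there is a smooth $b=b(x)$ with $n_q(b,1)\le N$ such that the heat kernel of $-\Delta+b\cdot\nabla$ satisfies
\[
\int_{\{y_1^2+y_2^2+y_3^2<\varepsilon^2\}}u(1,0;0,y)\,dy\ge1-\varepsilon .
\]
Thus neither bound in \eqref{GB} holds with constants depending only on $d$, $q$ and $N$. The same is true of both inequalities \eqref{HH}.
\end{theorem}

\begin{theorem}\label{T5}
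{\rm(\textit{i})} Let $q_0<2$ be as in {\rm(F3)}. There is a generic $\varepsilon_0>0$ such that, for smooth $a(t,x)\in(H_{\sigma,\xi})$ and $b(t,x)$ with $n_{q_0}(b,h)\le\varepsilon_0$, the estimates \eqref{GB} and \eqref{HH} hold with generic constants.

{\rm(\textit{ii})} Let $K=\sqrt{\xi/\sigma}$ and $1\le q\le\frac{2K}{K+1}$. For every $\varepsilon>0$ there are smooth $a(x)\in(H_{\sigma,\xi})$ and $b(x)$ with
\[
n_q(b,1)\le\varepsilon,\qquad \Big|\int y_1\,u(1,0;0,y)\,dy\Big|\ge\varepsilon^{-1}.
\]
Thus no smallness of $n_q$, and in particular of the Kato norm, gives a generic Gaussian upper bound.
\end{theorem}

\section{Auxiliary estimates}\label{aux}

In this section $1\le q\le2$, $\beta=\beta_q$, $N=n_q(b,1)$, and
\[
\gamma(z,r):=\sum_{k\ge1}4^{-k}\beta(z,2^kr).
\]

\begin{lemma}\label{Lsum}
For $0<r\le1$ we have $\beta(z,r)\le C_dN$ and $\sum_{j\ge0}\gamma(z,2^{-j}r)\le C_dN$.
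\end{lemma}

\begin{proof}
Since $\beta(z,r)\le C\beta(z,r')$ for $r\le r'\le2r$, we have $\sum_{j\ge0}\beta(z,2^{-j}r)\le CN$ for $r\le\frac12$. For $r\ge\frac12$, covering $C_r(z)$ by $Cr^{d+2}$ cylinders of radius $\frac12$ gives $\beta(z,r)\le CNr$. Hence $\sum_{j\ge0}\beta(z,2^{-j}R)\le CN(1+R)$ for all $R>0$. Take $R=2^kr$ and sum with the weights $4^{-k}$.
\end{proof}

\begin{lemma}\label{Lslab}
Let $z=(t,x)$, $c>0$, and $S=[t',t'']\times\R^d$ with $[t',t'']\subset[t-r^2,t+r^2]$.

{\rm(a)} $\int_Se^{-c|w-x|^2/r^2}|b(\tau,w)|^q\,dw\,d\tau\le Cr^{d+2-q}\gamma(z,r)^q$.

{\rm(b)} Let $v$ satisfy \eqref{G} with $\rho=r/8$ at every point of $S$, and put
\[
v^*(w)=\sup\{|v(\tau,w')|:\ t'-\tfrac{r^2}{16}\le\tau\le t'',\ |w'-w|\le r\}.
\]
If $W\ge0$ and $W(\tau,w)v^*(w)\le Mr^{-d}e^{-c|w-x|^2/r^2}$ on $S$, then
\[
\int_SW|b||\nabla v|\le CM\gamma(z,r).
\]
The constants depend only on $d$, $c$ and the constant in \eqref{G}.
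\end{lemma}

\begin{proof}
Cover $S$ by cylinders $Q_i=Q_{r/8}(z_i)$, $z_i=(t_i,x_i)\in S$, with $x_i$ in a lattice of mesh $r/(8d)$ and boundedly many values of $t_i$. For $k\ge1$ there are at most $C2^{kd}$ indices with $|x_i-x|\le2^{k-1}r$. For these, $C_{r/8}(z_i)\subset C_{2^kr}(z)$, so $\beta(z_i,\frac r8)\le C2^{k(d+2)}\beta(z,2^kr)$. Therefore, for every $c'>0$,
\[
\sum_ie^{-c'|x_i-x|^2/r^2}\beta(z_i,\tfrac r8)\le C_{c'}\gamma(z,r).
\]
This gives (a). By H\"older's inequality and \eqref{G},
\[
\int_{Q_i}|b||\nabla v|\le Cr^d\beta(z_i,\tfrac r8)\,v^*(w)\qquad\text{for every }w\in B(x_i,\tfrac r8),
\]
and (b) follows.
\end{proof}

We note three consequences. First, for $b=b(x)$, part (a) gives
\[
c\beta(z,r)\le r\big(e^{r^2\Delta}|b|^q(x)\big)^{1/q}\le C\gamma(z,r).
\]
With Lemma \ref{Lsum} this proves the equivalence of norms stated in the introduction.

Second, let $q=2$. Apply (a) on the slabs $4^{-j-1}\le|\tau-t|\le4^{-j}$ and use $\sum\gamma^2\le(\sum\gamma)^2$. With $\mu$ from (F1), we get
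\begin{equation}\label{kato}
\int_{t-1}^{t+1}\big\langle k_\mu(|t-\tau|,x-\cdot)\,b_a^2(\tau,\cdot)\big\rangle d\tau\le CN^2,\qquad C\text{ generic}.
\end{equation}

Third, let $v$ solve \eqref{eq} in $Q_{2\rho}(z)$, $2\rho\le1$. Testing the equation with $v$ times the square of a cutoff function gives
\[
\int_{Q_\rho(z)}|\nabla v|^2\le C\rho^d\big(1+\beta_2(z,2\rho)^2\big)\sup_{Q_{2\rho}(z)}v^2 .
\]
So \emph{solutions of \eqref{eq} satisfy $(G_2)$ with a generic* constant.}

The next lemma extends the key estimate of \cite[Sect.\,5]{KS}. It needs no bound on Nash's functions at a fixed time.

\begin{lemma}\label{Lconv}
Let $q_0\le q\le2$ and $\lambda=16\mu$. For $0<t\le1$, with a generic $C$,
\[
\int_0^t\big\langle k_\lambda(t-\tau,x-\cdot)\,|b(\tau,\cdot)|\,|\nabla p(\tau,\cdot;0,y)|\big\rangle d\tau\le CN\,k_\lambda(t,x-y).
\]
\end{lemma}

\begin{proof}
Let $r^2=4^{-j}t/2$, $j\ge0$, and $W(\tau,w)=k_\lambda(t-\tau,x-w)$. We use the inequality
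\[
\frac{|x-w|^2}{t-\theta}+\frac{|w-y|^2}{\theta}\ge\frac{|x-y|^2}{t},\qquad 0<\theta<t.
\]
On the slab $r^2/4\le\tau\le r^2$, (F1) gives
\[
W\le Ct^{-\frac d2}e^{-\frac{|x-w|^2}{4\lambda(t-r^2/4)}},\qquad p^*(w)\le Cr^{-d}e^{-\frac{2|w-y|^2}{\lambda r^2}} .
\]
Taking $\theta=r^2/4$, we find $Wp^*\le Ck_\lambda(t,x-y)\,r^{-d}e^{-|w-y|^2/\lambda r^2}$.

On the slab $r^2/4\le t-\tau\le r^2$,
\[
W\le Cr^{-d}e^{-\frac{|x-w|^2}{12\lambda r^2}}e^{-\frac{|x-w|^2}{3\lambda t}},\qquad p^*(w)\le Ct^{-\frac d2}e^{-\frac{2|w-y|^2}{\lambda t}} .
\]
Taking $\theta=t/4$, we find $Wp^*\le Ck_\lambda(t,x-y)\,r^{-d}e^{-|x-w|^2/12\lambda r^2}$.

Apply Lemma \ref{Lslab}(b) with $z=(0,y)$ in the first case and $z=(t,x)$ in the second. Then sum over $j$ by Lemma \ref{Lsum}.
\end{proof}

\section{Proof of Theorem \ref{T1}}

Let $N=n_2(b,1)$. In this section ``solution'' means a classical solution of \eqref{eq}.

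\subsection{The growth lemma and its consequences}

\begin{lemma}\label{Lgrowth}
There is a generic* $\delta\in]0,1[$ with the following property. If $w\ge0$ is a solution in $Q_r(z)$, $r\le1$, and $w\ge1$ on at least half of $Q_r^-(z)$, then $w(z)\ge\delta$.
\end{lemma}

\begin{proof}
Let $z=(t_0,x_0)$, and let $V$ be the bounded solution of $(\partial_t+A)V=\frac14b_a^2$ with $V(t_0-1,\cdot)=0$. By (F1) and \eqref{kato}, $0\le V\le V_0:=CN^2$ for $t_0-1\le t\le t_0$. The function $g=\log(1+w/\delta)\ge0$ satisfies
\[
(\partial_t+A)g=\nabla g\cdot a\cdot\nabla g-b\cdot\nabla g\ge-\tfrac14b_a^2 .
\]
Thus (F2) applies to $g+V$, and gives $\frac12\log\frac1\delta\le C_0(g(z)+V_0)$. With $\delta=e^{-2C_0(V_0+1)}$ we get $g(z)\ge1$, so $w(z)\ge\delta$.
\end{proof}

The next proof is the point selection argument of Krylov and Safonov \cite{KrS}.

\begin{lemma}\label{Lmax}
If $v\ge0$ is a solution in $\overline{Q_r(z)}$, $r\le1$, then $v(z)\le C\avg_{Q_r(z)}v$ with a generic* $C$.
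\end{lemma}

\begin{proof}
By scaling and translation let $r=1$, $z=0$. Put $\rho(t,x)=\min\{1-|x|,\sqrt{1+t}\}$. Let $\rho^{d+2}v$ attain its maximum at $z_0$, and put $\rho_0=\rho(z_0)$, $M=v(z_0)$. We may assume that this maximum is positive.

Define $\theta$ by $(1-\theta)^{-d-2}=1+\delta/4$. In $Q_{\theta\rho_0}(z_0)$ we have $\rho\ge(1-\theta)\rho_0$, so $w=2(1+\delta/4-v/M)$ is a non-negative solution there. Since $w(z_0)<\delta$, Lemma \ref{Lgrowth} shows that $w<1$, hence $v>M/2$, on at least half of $Q^-_{\theta\rho_0}(z_0)$. Therefore
\[
v(0)\le\rho_0^{d+2}M\le C\theta^{-d-2}\int_{Q_1(0)}v. \qedhere
\]
\end{proof}

\begin{lemma}\label{Ldecay}
Let $0<t\le1$, and let $v$ be a solution in $]-\infty,t]\times B(x,R)$ with $0\le v\le1$ and $v(\tau,\cdot)=0$ for $\tau\le0$. Then $v(t,x)\le e^{2-\delta^2R^2/32t}$.
\end{lemma}

\begin{proof}
Let $\ell=8t/(\delta R)$. If $\ell>1$, the asserted bound exceeds $1$. So let $\ell\le1$, and for $k\ell<R$ put
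\[
\phi_k=\sup\{4^{-\tau/\ell^2}v(\tau,x'):\ \tau\le t,\ |x'-x|\le k\ell\}\le1 .
\]
Suppose that $(k+1)\ell<R$. Take $z=(\tau,x')$ as in the definition of $\phi_k$, and any $M>4^{\tau/\ell^2}\phi_{k+1}$. Then $v\le M$ in $Q_\ell(z)$ and $v\le M/2$ in $Q^-_\ell(z)$. Lemma \ref{Lgrowth}, applied to $2(1-v/M)$, gives $v(z)\le(1-\delta/2)M$. Hence $\phi_k\le(1-\delta/2)\phi_{k+1}$, and
\[
v(t,x)\le4^{t/\ell^2}(1-\delta/2)^{R/\ell-1}\le2e^{2t/\ell^2-\delta R/2\ell}=2e^{-\delta^2R^2/32t}.\qedhere
\]
\end{proof}

\subsection{Proof of the upper bound}
We may take $(s,y)=(0,0)$. Put $v(t,x)=u(t,x;0,0)$ for $t>0$ and $v=0$ for $t\le0$. This is a solution away from the origin. Let
\[
m(t)=\sup_{0<\tau\le t}\langle v(\tau,\cdot)\rangle .
\]
Since the coefficients are smooth, $m$ is finite and $m(0+)=1$.

Fix $t\le1$, and put $r=\sqrt t/2$ and $D=]-\infty,r^2[\times B(0,r)$. For $z\in\partial D$, the cylinder $Q_{r/2}(z)$ stays away from the origin and lies in $\{\tau\le r^2\}$. So Lemma \ref{Lmax} gives $v(z)\le Cr^{-d}m(r^2)$. By the maximum principle,
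\begin{equation}\label{outD}
v\le Ct^{-\frac d2}m(t/4)\qquad\text{in }\{\tau\le t\}\setminus D .
\end{equation}
If $|x|>\sqrt t$, we also apply Lemma \ref{Ldecay} in $B(x,|x|/2)$. Thus, for all $x$ and $0<t\le1$,
\begin{equation}\label{vm}
v(t,x)\le C\,m(t/4)\,t^{-\frac d2}e^{-c|x|^2/t}
\end{equation}
with generic* constants.

It remains to bound $m$. We have $\frac d{d\tau}\langle v\rangle=-\langle b\cdot\nabla v\rangle$. Apply Lemma \ref{Lslab}(b) with $q=2$, $W=1$, $z=0$, radius $\sqrt t$ and the slab $t/4\le\tau\le t$. Its hypotheses follow from $(G_2)$ and \eqref{vm}. We obtain
\begin{equation}\label{step}
m(t)\le m(t/4)+\int_{t/4}^t\langle|b||\nabla v|\rangle d\tau\le\big(1+C\gamma(0,\sqrt t)\big)\,m(t/4).
\end{equation}
Only $m(t/4)$ appears on the right, so nothing has to be absorbed. Iterating, and using Lemma \ref{Lsum},
\[
m(1)\le\exp\Big(C\sum_{j\ge0}\gamma(0,2^{-j})\Big)\le e^{CN}.
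\]
Now \eqref{vm} is the upper bound in \eqref{GB}.

\subsection{Proof of the lower bound}
Let $0\le f\in C_c^\infty$, $f\not\equiv0$, and $\epsilon>0$. Let $v$ and $\tilde v$ be the bounded solutions of $(\partial_t+A)v=0$ and $(\partial_t+\Lambda)\tilde v=0$ with initial value $f+\epsilon$ at $t=0$. For $\phi=\log(\tilde v/v)$, a direct computation gives
\[
(\partial_t+A)(v\phi)=v\,(\nabla\phi\cdot a\cdot\nabla\phi-b\cdot\nabla\phi)-b\cdot\nabla v\ge-\tfrac14b_a^2v-|b||\nabla v| .
\]
Since $v\phi$ vanishes at $t=0$,
\[
(v\phi)(t,x)\ge-\int_0^t\big\langle p(t,x;\tau,\cdot)\,\big(\tfrac14b_a^2v+|b||\nabla v|\big)\big\rangle d\tau .
\]
Let $\epsilon\downarrow0$, so that $v$ becomes $\int p(\cdot,\cdot\,;0,y)f(y)dy$. For $t\le1$, the first term is at most $CN^2t^{-d/2}\langle f\rangle$ in absolute value: split the integral at $t/2$, bound one heat kernel by $Ct^{-d/2}$, and apply \eqref{kato} to the other. The second is at most $CNt^{-d/2}\langle f\rangle$ by Lemma \ref{Lconv}. Letting $f$ tend to the unit mass at $y$, we get
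\[
p\log\frac up\,(t,x;0,y)\ge-C(N+N^2)t^{-\frac d2}.
\]
By (F1), $u(t,x;0,y)\ge ce^{-C(N+N^2)}t^{-d/2}$ for $|x-y|^2\le t\le1$, with generic $c,C$. The lower bound in \eqref{GB} and the inequalities \eqref{HH} now follow from (F4). \qed

\section{Proof of Theorem \ref{T2}}

(\textit{i}) Fix $\epsilon\in]0,\frac18[$. In Steps 1 and 2 we assume that $n_2(b,L_1^2)\le N$, where $L_1\ge1$ is chosen in Step 2. In these steps $\phi$ denotes a solution of $(\xi+\Lambda)\phi=0$ with $0\le\phi\le1$.

\smallskip

\textit{Step 1.} There are $W\ge3$ and $\eta\in]0,1[$, depending only on $\epsilon,\sigma,\xi,N$, such that, for $\phi$ defined in $B(x,W)$,
\begin{equation}\label{good}
\int_{B(x,W)}|b|^2\le\eta\quad\Longrightarrow\quad\phi(x)\le e^{-(1-2\epsilon)W}\sup_{B(x,W)}\phi .
\end{equation}
We may assume that the supremum equals $1$. Following Agmon \cite{Ag}, use the weight $\omega=\chi e^{-(1-\epsilon)|\cdot-x|}$, where $\chi$ is a $1$-Lipschitz cutoff equal to $1$ on $B(x,W-2)$ and to $0$ off $B(x,W-1)$. Testing the equation with $\omega^2\phi$ gives
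\[
\xi\langle\omega^2\phi^2\rangle\le\xi\langle|\nabla\omega|^2\phi^2\rangle+\langle\omega^2|b||\nabla\phi|\rangle .
\]
We have $|\nabla\omega|^2\le(1-\epsilon)\omega^2$ on $B(x,W-2)$. Caccioppoli's inequality gives $\int_{B(x,W-1)}|\nabla\phi|^2\le CW^3$. Hence
\[
\epsilon\int_{B(x,1)}\phi^2\le CW^3e^{-2(1-\epsilon)W}+CW^{\frac32}\eta^{\frac12}.
\]
Lemma \ref{Lmax}, applied to $e^{\xi t}\phi$, gives $\phi(x)^2\le C\int_{B(x,1)}\phi^2$. Choosing $W$ large and then $\eta$ small proves \eqref{good}.

\smallskip

\textit{Step 2.} Put $L_0=W/\epsilon$. For each $x$ there is $L\in[L_0,L_1]$ with $\beta_2(x,L)\le N/\log(L_1/L_0)$. Since $d=3$, we have $\int_{B(x,L)}|b|^2=\frac{4\pi}3L\beta_2(x,L)^2$. Fix $L_1$ so large that this is at most $\epsilon\eta L/2W$.

Consider the shells $(j-1)W<|\cdot-x|<(j+1)W$, where $j\ge0$ and $(j+1)W\le L$. There are at least $(1-\epsilon)L/W$ of them, and they overlap at most twice. So the integral of $|b|^2$ is at most $\eta$ on at least $(1-2\epsilon)L/W$ shells.

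Let $M(r)$ be the maximum of $\phi$ on $\bar B(x,r)$. It is attained on the boundary, as $\Lambda\phi\le0$. For each of these good shells, \eqref{good} gives $M(jW)\le e^{-(1-2\epsilon)W}M((j+1)W)$. Hence $\phi(x)\le e^{-(1-4\epsilon)L}\phi(x')$ for some $x'\in\bar B(x,L)$. Repeating this from $x'$, we find that a solution in $B(x,R)$ satisfies
\[
\phi(x)\le e^{-(1-4\epsilon)(R-L_1)} .
\]

\textit{Step 3.} Now assume only that $n_2(b,1)\le N$. Let $\alpha\ge L_1$, and let $\phi$ solve $(\xi\alpha^2+\Lambda)\phi=0$ in $B(x,R)$ with $\phi=1$ on the boundary. Rescaling by $\alpha$ and applying Step 2 gives $\phi(x)\le Ce^{-(1-4\epsilon)\alpha R}$.

Take $v$ as in \eqref{outD} and $R=|x|-\sqrt t/2$. By the maximum principle, $v\le Ct^{-3/2}e^{\xi\alpha^2\tau}\phi$ in $[0,t]\times B(x,R)$. With $\alpha=(1-4\epsilon)R/2\xi t$ we get
\[
v(t,x)\le Ct^{-\frac32}\exp\Big(-\frac{(1-4\epsilon)^2R^2}{4\xi t}\Big).
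\]
If $|x|/\sqrt t$ exceeds a constant depending on $\epsilon,\sigma,\xi,N$, then $\alpha\ge L_1$ and $R\ge(1-\epsilon)|x|$. For the remaining $x$, Theorem \ref{T1} suffices. As $\epsilon$ is arbitrary, (\textit{i}) follows.

\smallskip

(\textit{ii}) Write $x=(x_1,x')$, and let $b=M\chi(x')e_1$, where $0\le\chi\le1$ is smooth, equals $1$ for $|x'|\le1$ and vanishes for $|x'|\ge2$. Then $\beta_2(z,r)\le CM\min\{r,r^{(3-d)/2}\}$. Since $d\ge4$, we have $n_2(b,\infty)\le C_dM$. Take $M=N/C_d$. By scaling, the assumed upper bound holds for this $b$ at all times.

The heat kernel dominates the Dirichlet heat kernel of the tube $|x'|<1$, which is a product. Thus $u(t,Mte_1;0,0)\ge ct^{-1/2}e^{-\lambda_1t}$, where $\lambda_1$ is the first Dirichlet eigenvalue of the unit ball of $\R^{d-1}$. Letting $t\to\infty$ gives $M^2/4\xi_1\le\lambda_1$. \qed

\section{Proof of Theorem \ref{T3}}

Sequences as in (\textit{ii}) exist: mollify $a$ and $b\mathbf 1_{\{|b|\le n\}}$. By Minkowski's inequality this does not increase $n_2$. Fix any such sequence, and put $A^n=-\nabla\cdot a_n\cdot\nabla$ and $\Lambda^{n,s}=A^n+sb_n\cdot\nabla$, $0\le s\le1$, acting in $L^1$. The constants below are independent of $n$ and $s$.

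\smallskip

\textit{Step 1.} By Theorem \ref{T1}, $\|e^{-t\Lambda^{n,s}}\|_{1\to1}\le Ce^{\omega t}$ with $\omega\ge0$. Apply Lemma \ref{Lslab}(b) to the kernel of this semigroup as in \eqref{step}, but with $1+|b_n|$ in place of $|b|$. Summing over the slabs gives
\[
\int_0^1\big\|(1+|b_n|)\nabla e^{-t\Lambda^{n,s}}f\big\|_1dt\le C\|f\|_1 .
\]
Splitting the Laplace transform into unit intervals, we get
\begin{equation}\label{res}
\big\|(1+|b_n|)\nabla(\zeta+\Lambda^{n,s})^{-1}\big\|_{1\to1}\le C,\qquad\Real\zeta\ge\omega+1 .
\end{equation}
Fix such a $\zeta$, and put $T_n=b_n\cdot\nabla(\zeta+A^n)^{-1}$. By \eqref{res}, the operators $T_n$ and
\[
(1+sT_n)^{-1}=1-sb_n\cdot\nabla(\zeta+\Lambda^{n,s})^{-1}
\]
are bounded in $L^1$ uniformly in $n$, $s$ and $\zeta$.

\smallskip

\textit{Step 2.} Let $f\in C_c^\infty$, $g_n=(\zeta+A^n)^{-1}f$ and $g=(\zeta+A)^{-1}f$. The energy estimate for $g_n-g$ shows that $g_n\to g$ in $W^{1,2}$. Testing with $e^{2c\min\{|x|,R\}}\bar g_n$, for a small generic $c>0$, and letting $R\to\infty$ gives
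\[
\big\|e^{c|x|}(|g_n|+|\nabla g_n|)\big\|_2\le C_f .
\]
By Lemma \ref{Lsum}, the $L^2$ norms of $b_n$ over unit balls are uniformly bounded. So the $L^1$ tails of $g_n$, $\nabla g_n$ and $b_n\cdot\nabla g_n$ are uniformly small. Therefore $g_n\to g$ in $W^{1,1}$ and $b_n\cdot\nabla g_n\to b\cdot\nabla g$ in $L^1$.

By density and \eqref{res} with $s=0$, the resolvent $(\zeta+A_1)^{-1}$ maps $L^1$ boundedly into $W^{1,1}$, and $T=b\cdot\nabla(\zeta+A_1)^{-1}$ is bounded in $L^1$. Moreover, $T_n\to T$ and $(\zeta+A^n)^{-1}\to(\zeta+A_1)^{-1}$ strongly.

\smallskip

\textit{Step 3.} Passing to the limit, we get $\|f\|_1\le C\|(1+sT)f\|_1$ for all $s\in[0,1]$. By the method of continuity, $1+T$ is invertible. Also
\[
(1+T_n)^{-1}-(1+T)^{-1}=(1+T_n)^{-1}(T-T_n)(1+T)^{-1}\to0\quad\text{strongly}.
\]
Hence $(\zeta+\Lambda_1)^{-1}=(\zeta+A_1)^{-1}(1+T)^{-1}$ exists and is the strong limit of $(\zeta+\Lambda^{n,1})^{-1}$. By (F5), all these resolvents have norm at most $C/|\zeta|$. This proves (\textit{i}) and, by the Trotter--Kato theorem, (\textit{ii}).

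\smallskip

\textit{Step 4.} By (\textit{ii}), the inequalities $c\,e^{\sigma_1t\Delta}f\le e^{-t\Lambda^{n,1}}f\le Ce^{\xi_1t\Delta}f$, for $f\ge0$ and $t\le1$, pass to the limit. So $e^{-t\Lambda_1}$ maps $L^1$ to $L^\infty$ and has a kernel satisfying \eqref{GB} a.e. Conservation of probability passes to the limit because the Gaussian tails are uniform. The inequalities \eqref{HH} do so by the Arzel\`a--Ascoli theorem. This proves (\textit{iii}).

\smallskip

\textit{Step 5.} It suffices to prove (\textit{iv}) for $\Lambda^{n,1}$. Indeed, time derivatives converge by Vitali's theorem, and the norm of the gradient is lower semicontinuous.

Uniform holomorphy in $L^1$ and \eqref{GB} give $|\partial_t^2u|\le Ct^{-2-d/2}$ for $t\le2$. For $0<\theta\le1$, Taylor's formula gives
\[
t|\partial_tu|\le\frac2\theta\sup_{[t,2t]}u+\theta t^2\sup_{[t,2t]}|\partial_t^2u| .
\]
With $\theta=e^{-|x-y|^2/16\xi_1t}$ this is the first bound in (\textit{iv}).

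Let $v=e^{-t\Lambda^{n,1}}f$. On $B(x,2\sqrt t)$ we now have $|v|+t|\partial_tv|\le Ce^{8\xi_1t\Delta}|f|(x)$. Test the equation at the fixed time $t$ with $\bar v$ times the square of a cutoff function. Since $\int_{B(x,2\sqrt t)}|b_n|^2\le Ct^{d/2-1}$, we get
\[
\avg_{B(x,\sqrt t)}|\nabla v|^2\le Ct^{-1}\big(e^{8\xi_1t\Delta}|f|(x)\big)^2 .
\]
For $1\le r\le2$, raise this to the power $r/2$, use H\"older's inequality, and integrate in $x$. \qed

\section{Proof of Theorem \ref{T4}}

It suffices to treat $d=3$. In higher dimensions we let $b$ depend on, and point along, the first three coordinates only. The heat kernel then factorizes, and $n_q$ changes by at most a dimensional factor.

Fix $\delta>0$ such that $\varkappa:=2/(1+4\delta)>q$. In this section $C$ depends only on $\delta$, and $s>0$ is a small parameter, chosen in terms of $\delta$. Write $x=(x_1,x')$ and $\rho=|x'|$, and let
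\[
T=\{|x_1|\le\tfrac18,\ \rho\le s\}.
\]
We denote by $|D^2v|$ the operator norm of the Hessian.

\subsection{The building block}

\begin{lemma}\label{Lblock}
For all small $s$ there is $\psi\in C^2(\R^3)$, vanishing off $B(0,3)$, such that

{\rm(a)} $\Delta\psi\le0$ off $T$, and $\Delta\psi\le-s^\delta$ on $B(0,1)\setminus T$;

{\rm(b)} $|\psi|+|\partial_1\psi|+s|\nabla\psi|\le Cs^{\delta/2}$;

{\rm(c)} $|D^2\psi|\le Cs^{-1-\delta}(1+|\nabla\psi|)$;

{\rm(d)} $|\nabla\psi|+|D^2\psi|\le Cs^\delta$ off $B(0,\frac14)$.
\end{lemma}

\begin{proof}
Put $\chi(x_1)=(1-64x_1^2)_+^3$ and $g(\rho)=\log_+^3\frac1{8\rho}$. Then
\[
\chi''\ge-384\chi,\qquad \Delta g=6\rho^{-2}\log_+\tfrac1{8\rho}\ge384e^2g .
\]
So, for $\rho>0$, we have $\Delta(\chi g)\ge\frac12\chi\Delta g$. The right-hand side is non-negative, and at least $1$ in $B(0,\frac1{20})$.

Next we smooth $g$ near the axis. Fix an even $m$ with $\delta(m-2)>2$. Fix a smooth $H$ on $[0,\infty[$ with $H(\tau)=\frac12+\tau^m$ near $0$, $H(\tau)=\tau$ for $\tau\ge1$, and $H'>0$ for $\tau>0$. Put $G(\rho)=g(sH(\rho/s))$. Then $G=g$ for $\rho\ge s$, and
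\[
0\le G\le C\log^3\tfrac1s,\qquad |G'|\le Cs^{-1}\log^2\tfrac1s\,\min\{1,(\rho/s)^{m-1}\}.
\]
We have $|g''|\le C|g'|/\rho$ for $\rho\le\frac1{16}$, and $|H''|\le CH'/\tau$ for $\tau\le1$. Hence $|D^2G|\le C|G'|/\rho$ for $\rho\le\frac1{16}$, while $|D^2G|\le C$ for $\rho\ge\frac1{16}$. If $\rho\le s^{1+\delta}$, then $|G'|/\rho\le C$ by the choice of $m$. Thus, everywhere,
\begin{equation}\label{D2G}
|D^2G|\le Cs^{-1-\delta}(1+|G'|).
\end{equation}

Let $\Psi\in C^2(\R^3)$ equal $c(|x|^{-1}-\frac13)_+^3$ for $|x|\ge\frac1{20}$. In that region $\Delta\Psi\ge0$, and we choose $c$ so that $\Delta\Psi\ge1$ for $\frac1{20}\le|x|\le1$. Put
\[
\psi=-s^\delta(C_1\chi G+\Psi),\qquad C_1=1+\max|\Delta\Psi| .
\]
Then (a) and (b) follow from the above. Property (d) holds because $\chi G$ is supported in $B(0,\frac14)$. For (c), the term $s^\delta C_1\chi D^2G$ is estimated by \eqref{D2G} and the inequality $s^\delta C_1\chi|G'|\le|\nabla\psi|+C$. All other terms of $D^2\psi$ are $O(s^{-1})$.
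\end{proof}

\subsection{The iteration}
Put $\eta=s^\delta/6$ and $\theta=s^{1+3\delta}$. Consider triples $(v,F,\ell)$, where $v\in C^2(\R^3)$ is constant outside a ball, $F$ is compact and $\ell>0$. Call a triple \emph{admissible} if

\smallskip
(P1) $\Delta v\le\varepsilon/4$ off $F$;

(P2) $\nabla v\ne0$ and $\ell|D^2v|\le\eta|\nabla v|$ wherever $\dist(\cdot,F)\le10\ell$.
\smallskip

Given an admissible triple, let $Z=\{y\in\ell\mathbb Z^3:\dist(y,F)\le\ell\}$. For $y\in Z$ put $\lambda_y=|\nabla v(y)|$, and choose a rotation $O_y$ with $O_y\nabla v(y)=\lambda_ye_1$. Define
\[
\psi_y(x)=\ell\lambda_y\,\psi\Big(\frac{O_y(x-y)}{\ell}\Big),\qquad
\tilde v=v+\sum_{y\in Z}\psi_y,\qquad \tilde F=\bigcup_{y\in Z}(y+\ell O_y^{-1}T).
\]

\begin{lemma}\label{Lstep}
If $s$ is small enough in terms of $\delta$, then $(\tilde v,\tilde F,\theta\ell)$ is admissible, and
\[
\|\tilde v-v\|_\infty\le\ell\|\nabla v\|_\infty,\qquad\|\nabla\tilde v\|_\infty\le s^{-1}\|\nabla v\|_\infty .
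\]
\end{lemma}

\begin{proof}
The two estimates follow from (b), since the supports of the $\psi_y$ have bounded overlap. By (P2) and Gronwall's inequality, in $B(y,9\ell)$ we have
\begin{equation}\label{frozen}
|\nabla v|\le2\lambda_y,\qquad \ell|D^2v|\le2\eta\lambda_y,\qquad|\nabla v-\nabla v(y)|\le18\eta\lambda_y .
\end{equation}

Let $x\notin\tilde F$. Then $\Delta\psi_y(x)\le0$ for all $y$, so (P1) persists if $x\notin F$. If $x\in F$, choose $y\in Z$ with $|x-y|<\ell$. By \eqref{frozen} and (a),
\[
\Delta\tilde v(x)\le(6\eta-s^\delta)\lambda_y/\ell=0 .
\]

Now let $\dist(x,\tilde F)\le10\theta\ell$. Then $x\in B(y,\ell/4)$ for some $y\in Z$. Every other $y'$ that contributes at $x$ satisfies $|x-y'|\ge3\ell/4$ and $|y'-y|\le4\ell$, hence $\lambda_{y'}\le2\lambda_y$. So (d) and \eqref{frozen} give
\[
\lambda_y^{-1}O_y\nabla\tilde v(x)=e_1+\nabla\psi+O(s^\delta),\qquad
\lambda_y^{-1}\ell|D^2\tilde v(x)|\le|D^2\psi|+O(s^\delta),
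\]
where $\psi$ is evaluated at $O_y(x-y)/\ell$. By (b), $\partial_1\psi$ is small, so $\nabla\psi$ cannot cancel $e_1$:
\[
|\nabla\tilde v(x)|\ge\tfrac12\lambda_y(1+|\nabla\psi|).
\]
Now (c) yields $\theta\ell|D^2\tilde v|\le Cs^{2\delta}|\nabla\tilde v|\le\eta|\nabla\tilde v|$ at $x$.
\end{proof}

Let $v_0$ be a smooth non-decreasing function of $|x|$, equal to $0$ near the origin and to $1$ for $|x|\ge\varepsilon$. Wherever its radial derivative vanishes, that derivative is minimal, so $\Delta v_0=0$ there. Hence $\nabla v_0\neq0$ on the compact set $F_0=\{\Delta v_0\ge\varepsilon/4\}$, and $(v_0,F_0,\ell_0)$ is admissible for all small $\ell_0$. We also require $\ell_0\le\varepsilon/8$ and $\ell_0\|\nabla v_0\|_\infty\le\varepsilon/8$.

Iterating Lemma \ref{Lstep}, we obtain admissible triples $(v_k,F_k,\ell_k)$ with $\ell_k=\theta^k\ell_0$, and the corresponding sets $Z_k$. Since $\theta/s\le\frac12$,
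\begin{equation}\label{close}
\|v_k-v_0\|_\infty\le\ell_0\|\nabla v_0\|_\infty\sum_{j\ge0}(\theta/s)^j\le\varepsilon/4 .
\end{equation}

\subsection{The drift}
Let $E=\{\dist(\cdot,F_k)\le\ell_k\}$. Let $0\le\varphi\le1$ be continuous, equal to $1$ on $F_k$ and to $0$ off $E$. Put
\[
b=\frac{\varphi}{\ell_k}\,\frac{\nabla v_k}{|\nabla v_k|}.
\]
By (P1) and (P2), $-\Delta v_k+b\cdot\nabla v_k\ge-\varepsilon/4$ everywhere.

We estimate the size of $E$. Each point of $Z_{j+1}$ is within $\ell_{j+1}$ of the tube attached to some $y\in Z_j$. Call one such $y$ its parent. The distance to the parent is at most $\ell_j/4$. As $\theta\le s$, each $y$ has at most $Cs^2\theta^{-3}$ children. This is at most $\theta^{\varkappa-3}$ for small $s$, because $s^2=\theta^{2/(1+3\delta)}$ and $2/(1+3\delta)>\varkappa$. From now on $s$ is fixed, depending only on $\delta$.

Let $0\le j\le k$. The points of $Z_k$ in a ball of radius $3\ell_j$ descend from boundedly many points of $Z_j$. The set $E$ lies within $2\ell_k$ of $Z_k$. Therefore
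\[
|E\cap B(x,\ell_j)|\le C\ell_j^3(\ell_k/\ell_j)^{\varkappa}.
\]
Since $|b|\le\ell_k^{-1}\mathbf 1_E$, we conclude that
\[
\beta_q(x,r)\le
\begin{cases}
r/\ell_k, & r\le\ell_k,\\
C\theta^{-3}(\ell_k/r)^{\frac\varkappa q-1}, & \ell_k\le r\le\ell_0,\\
C(r/\ell_0)\,\theta^{k(\frac\varkappa q-1)}, & r\ge\ell_0 .
\end{cases}
\]
As $\varkappa>q$, the first two ranges contribute to $n_q(b,1)$ at most a constant $N_0(q)$, which is independent of $\varepsilon$ and $k$. The third contributes at most $1$ if $k$ is large. Fix such a $k$ and put $N=N_0+1$.

Finally, mollify $b$. This does not increase $n_q$. If the mollification is fine enough, the new field is supported in $B(0,2\varepsilon)$, and $\Lambda=-\Delta+b\cdot\nabla$ satisfies $\Lambda v_k\ge-\varepsilon/2$. By the maximum principle, $e^{-t\Lambda}v_k\le v_k+\varepsilon t/2$. With \eqref{close} this gives
\[
\int_{|y|\ge\varepsilon}u(t,0;0,y)\,dy\le e^{-t\Lambda}v_0(0)\le\varepsilon,\qquad0<t\le1 .
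\]
This is the asserted inequality. For small $\varepsilon$ it contradicts each of the bounds \eqref{GB} with fixed constants.

In $\{|x|>2\varepsilon\}$, the function $1-e^{-t\Lambda}v_0$ solves the heat equation with zero initial value, so it is at most $2\varepsilon/|x|$. Thus $e^{-t\Lambda}v_0\ge\frac12$ on $\{|x|=4\varepsilon\}$ for all $t$. Hence both inequalities \eqref{HH} fail as well. \qed

\section{Proof of Theorem \ref{T5}}

(\textit{i}) We argue as in \cite[Sect.\,5]{KS}. For smooth coefficients, $u=\sum_{n\ge0}(-1)^nu_n$, where $u_0=p$ and
\[
u_n(t,x;s,y)=\int_s^t\big\langle u_{n-1}(t,x;\tau,\cdot)\,b(\tau,\cdot)\cdot\nabla p(\tau,\cdot;s,y)\big\rangle d\tau .
\]
By Lemma \ref{Lconv}, $|u_n|\le C(C\varepsilon_0)^nk_\lambda$ for $t-s\le1$. So $|u-p|\le C\varepsilon_0k_\lambda$ if $\varepsilon_0$ is small. It remains to apply (F1) and (F4).

\smallskip

(\textit{ii}) We periodize the example of Meyers \cite{Me}. Let $\mathbb T=(\R/4\mathbb Z)^d$, with period cell $[-2,2]^d$, and let $\rho=(x_1^2+x_2^2)^{1/2}$. For $\rho<1$, let $a^0$ have the eigenvalue $\xi$ in the radial and $\sigma$ in the angular direction of the $(x_1,x_2)$-plane. Let all remaining eigenvalues, and all eigenvalues for $\rho\ge1$, equal $\sqrt{\sigma\xi}$.

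Put $w^0=x_1\min\{\rho,1\}^{1/K-1}$ in the cell, and extend $w^0-x_1$ periodically. Then $\nabla\cdot a^0\cdot\nabla w^0=0$ weakly. Indeed, $\xi K^{-2}=\sigma$ gives the equation for $\rho<1$, and $\xi K^{-1}=\sqrt{\sigma\xi}$ matches the fluxes at $\rho=1$. Since $q'\ge2K/(K-1)$, we have $\nabla w^0\notin L^{q'}(\mathbb T)$.

Let $a$ be a mollification of $a^0$, and let $w$ solve $Aw=0$ with $w-x_1$ periodic. As the mollification parameter tends to zero, $\nabla w\to\nabla w^0$ in $L^2(\mathbb T)$, so $\|\nabla w\|_{L^{q'}(\mathbb T)}\to\infty$. By duality, we can fix $a$ and a smooth periodic $b$ such that $\|b\|_{L^q(\mathbb T)}$ is as small as we wish and
\[
\bar b:=\avg_{\mathbb T}\,b\cdot\nabla w\ge2/\varepsilon .
\]
Let $\phi$ be a periodic solution of $A\phi=\bar b-b\cdot\nabla w$. Let $\Lambda^\ell$ be the operator with the coefficients $a(\cdot/\ell)$ and $b(\cdot/\ell)$. Then
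\[
n_q(b(\cdot/\ell),1)\le C_d\|b\|_{L^q(\mathbb T)}+C_d\,\ell\|b\|_\infty\le\varepsilon
\]
for small $\ell$. The function $f=\ell w(\cdot/\ell)+\ell^2\phi(\cdot/\ell)$ satisfies $f=x_1+O(\ell)$ and $\Lambda^\ell f=\bar b+O(\ell)$, uniformly on $\R^d$. Therefore
\[
\int y_1\,u(1,0;0,y)\,dy=f(0)-\int_0^1e^{-t\Lambda^\ell}\Lambda^\ell f(0)\,dt+O(\ell)=-\bar b+O(\ell),
\]
and it remains to take $\ell$ small. \qed

\section{Comments}

\textbf{1.~}By \eqref{kato}, a finite Nash norm implies a finite Kato norm of the potential $|b|^2$. So every time-independent field in the Nash class is form-bounded, and this extra hypothesis in the gradient estimate of \cite{KS} is automatic. Lemmas \ref{Lgrowth}--\ref{Ldecay} use only \eqref{kato}.

\smallskip

\textbf{2.~}The summability of $\beta_q$ over scales cannot be weakened. If $a=I$ and $b=\nabla\varphi(x)$, then $e^{-\varphi(x)}u(t,x;0,y)$ is symmetric in $x$ and $y$. So \eqref{GB} bounds the oscillation of $\varphi$ on unit balls. For $b=\omega(|x|)x/|x|^2$ with $\omega\ge0$, the oscillation on $B(0,1)$ is $\int_0^1\omega(r)\frac{dr}r$. Elliptic examples of this kind are discussed in \cite{Sa}.

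\smallskip

\textbf{3.~}Hardy's inequality for rearrangements gives $n_2(b,\infty)\le C_d\|b\|_{L^{d,1}}$. For such drifts, \eqref{GB} therefore holds for all times, with constants depending only on $d,\sigma,\xi$ and $\|b\|_{L^{d,1}}$. This is a parabolic counterpart, in the whole space, of the Green's function bound of \cite{Sa}.

\smallskip

\textbf{4.~}For small norms, Theorem \ref{T5} places the critical exponent in $[\frac{2K}{K+1},q_0]$. We have not determined its exact value, which is tied to the best exponent in (F3). We have also not tried to optimize the dependence of the upper constant in \eqref{GB} on the Nash norm.

\end{document}
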